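\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cs}{\mathcal S}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Hyperbolic times: the sharp integrability exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $C^2$ local diffeomorphism outside a non-degenerate exceptional set, and let $h$ be its first hyperbolic time map. Alves and Ara\'ujo proved that hyperbolic times have positive frequency Lebesgue almost everywhere if $h\in L^p$ with $p>4$, and asked for the best exponent. We show that $h\in L^1$ suffices, with no change in the parameters of the hyperbolic times, and that no sublinear moment of $h$ suffices. For slow recurrence to the exceptional set we show that the best exponent is $2$. We also answer their second question, by constructing a smooth local diffeomorphism of the torus with positive frequency of hyperbolic times almost everywhere and arbitrarily heavy tails for $h$.
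\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the ergodic theory of non-uniformly expanding maps rests on hyperbolic times, introduced by Alves \cite{Al} and developed by Alves, Bonatti and Viana \cite{ABV}. At such a time a small neighborhood of a point is expanded, with bounded distortion, onto a ball of definite size. There are two usual ways of saying that hyperbolic times are abundant: they have positive frequency along typical orbits, or the first of them is an integrable function.

Alves and Ara\'ujo \cite{AA} compared these two conditions. They showed that a finite moment of order $p>4$ for the first hyperbolic time implies positive frequency, and that the converse fails for a circle map with singularities. They left two questions open: what is the smallest admissible $p$, and does the converse hold for local diffeomorphisms? The purpose of this paper is to answer both.

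\subsection*{Statement of results}
We work in the setting of \cite{AA}. Thus $M$ is a compact Riemannian manifold, $m$ is its normalized volume (Lebesgue measure), and $f\colon M\to M$ is continuous and is a $C^2$ local diffeomorphism outside a compact submanifold $\cs$ of positive codimension, possibly empty.

\begin{Definition}
The exceptional set $\cs$ is \emph{non-degenerate} if there are $B>1$ and $\beta>0$ such that, for all $x,y\notin\cs$ with $\dist(x,y)<\dist(x,\cs)/2$ and all unit vectors $v\in T_xM$,
\begin{enumerate}
\item[(s$_1$)] $B^{-1}\dist(x,\cs)^\beta\le\|Df(x)v\|\le B\dist(x,\cs)^{-\beta}$;
\item[(s$_2$)] $\big|\log\|Df(x)^{-1}\|-\log\|Df(y)^{-1}\|\big|\le B\dist(x,y)\dist(x,\cs)^{-\beta}$;
\item[(s$_3$)] $\big|\log|\det Df(x)|-\log|\det Df(y)|\big|\le B\dist(x,y)\dist(x,\cs)^{-\beta}$.
\end{enumerate}
\end{Definition}

Put $\dist_\delta(x,\cs)=\dist(x,\cs)$ when this number is at most $\delta$, and $\dist_\delta(x,\cs)=1$ otherwise.

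\begin{Definition}
Fix $0<b<\min\{1/2,1/(4\beta)\}$. For $0<\sigma<1$ and $\delta>0$, an integer $n\ge1$ is a \emph{$(\sigma,\delta)$-hyperbolic time} for $x$ if
\begin{equation}\label{e.ht}
\prod_{j=n-k}^{n-1}\|Df(f^jx)^{-1}\|\le\sigma^k
\quad\text{and}\quad
\dist_\delta(f^{n-k}x,\cs)\ge\sigma^{bk}
\qquad(1\le k\le n).
\end{equation}
If $\cs=\emptyset$ we drop the second condition and speak of $\sigma$-hyperbolic times. We write $H_n$ for the set of points having $n$ as a hyperbolic time, and $h(x)=\inf\{n\ge1:x\in H_n\}$ for the \emph{first hyperbolic time}. The \emph{lower} and \emph{upper frequency} of hyperbolic times for $x$ are the lower and upper limit of $\frac1n\#\{1\le j\le n:x\in H_j\}$. When they agree, their value is the \emph{frequency}.
\end{Definition}

Theorem C of \cite{AA} states that if $h\in L^p(m)$ for some $p>4$, then for some $\hat\sigma$ the lower frequency of $(\hat\sigma,\delta)$-hyperbolic times is bounded away from zero almost everywhere. We prove this for $p=1$, with $\hat\sigma=\sigma$ and with a true limit.

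\begin{maintheorem}\label{t.one}
Let $f$ be a $C^2$ local diffeomorphism outside a non-degenerate exceptional set, and assume that the first $(\sigma,\delta)$-hyperbolic time map $h$ belongs to $L^1(m)$. Then there are a finite partition $X_1,\dots,X_s$ of $M$ (mod $0$), numbers $\theta_1,\dots,\theta_s>0$ and ergodic absolutely continuous invariant probabilities $\mu_1,\dots,\mu_s$ such that, for Lebesgue almost every $x\in X_i$:
\begin{enumerate}
\item the frequency of $(\sigma,\delta)$-hyperbolic times for $x$ exists and equals $\theta_i$;
\item $x$ belongs to the basin of $\mu_i$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{AA} goes through two properties of independent interest. The map is \emph{non-uniformly expanding} if there is $c>0$ with
\[
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log\|Df(f^jx)^{-1}\|\le-c
\quad\text{for $m$-almost every $x$},
\]
and it has \emph{slow recurrence} to $\cs$ if for each $\varepsilon>0$ there is $\hat\delta>0$ with
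\[
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}-\log\dist_{\hat\delta}(f^jx,\cs)\le\varepsilon
\quad\text{for $m$-almost every $x$}.
\]
Both are obtained in \cite{AA} for $p>4$.

\begin{maintheorem}\label{t.two}
If, in the setting of Theorem~\ref{t.one}, $h\in L^2(m)$, then $f$ is non-uniformly expanding, with $c=-\log\sigma$, and has slow recurrence to $\cs$.
\end{maintheorem}

When $\cs=\emptyset$ no integrability is needed at all: Pinheiro \cite{P1} proved that if $h$ is finite almost everywhere, then $f$ is non-uniformly expanding, and so it has positive frequency of $\hat\sigma$-hyperbolic times for some $\hat\sigma$. One might hope for the same in general. The next result shows that this fails as soon as $\cs$ contains one point, and that the exponents in Theorems \ref{t.one} and~\ref{t.two} are both optimal.

\begin{maintheorem}\label{t.sharp}
There are Lipschitz covering maps of the circle, which are $C^\infty$ local diffeomorphisms outside the non-degenerate exceptional set $\cs=\{0\}$, of each of the following two kinds.
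\begin{enumerate}
\item Given any $\phi\colon\ZZ^+\to[0,\infty)$ with $\phi(n)/n\to0$, there is such a map for which, for some $(\sigma,\delta)$, the map $h$ is finite almost everywhere and $\int\phi(h)\,dm<\infty$, while for every $(\hat\sigma,\hat\delta)$ the frequency of $(\hat\sigma,\hat\delta)$-hyperbolic times is zero almost everywhere. It has no absolutely continuous invariant probability.
\item There is such a map for which, for some $(\sigma,\delta)$, we have $h\in L^p(m)$ for all $p<2$, while for every $\hat\delta>0$
\[
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}-\log\dist_{\hat\delta}(f^jx,\cs)=+\infty
\quad\text{for $m$-almost every $x$}.
\]
\end{enumerate}
These statements hold for every admissible choice of $\beta$ and $b$.
\end{maintheorem}

Taking $\phi(n)=n/\log(n+1)$ in (1) gives a single map with $h\in L^p(m)$ for all $p<1$. Part (2) shows that Theorem~\ref{t.one} cannot be reached through slow recurrence. These examples are not $C^1$ at the exceptional point, and we make no claim of optimality within smaller classes, such as that of globally smooth maps.

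Our last result gives a negative answer to the second question of \cite{AA}.

\begin{maintheorem}\label{t.converse}
Let $(\varepsilon_n)$ be any sequence of positive numbers tending to zero. There is a $C^\infty$ local diffeomorphism of a flat two-dimensional torus such that:
\begin{enumerate}
\item for some $\theta>0$, Lebesgue almost every point has lower frequency of $\frac12$-hyperbolic times at least $\theta$;
\item for every $0<\sigma<1$, the first $\sigma$-hyperbolic time map satisfies $m(h>n)\ge\varepsilon_n$ for all large $n$.
\end{enumerate}
In particular, we may have $h\notin L^p(m)$ for all $\sigma$ and all $p>0$.
\end{maintheorem}

Besides \cite{AA,P1}, the works closest to Theorem~\ref{t.one} are Pinheiro's \cite{P2}, where invariant measures are built from positive upper frequency of hyperbolic times, and \cite{P3}, where invariant measures are lifted to induced maps such as $x\mapsto f^{h(x)}(x)$ and the frequency is shown to exist at their typical points. Both take positive upper frequency as a hypothesis. We use the same induced map, together with a density bound from \cite{AA}. Bose and Murray \cite{BM} estimated the distribution of $h$ for intermittent maps with unbounded derivative, like the example in \cite{AA}. The link between the second moment of an inducing time and recurrence to a singularity appears, for Lorenz maps, in the work of Pedreira and Pinheiro \cite{PP}. The sources of the ideas behind our examples are indicated where they are used.

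Section~\ref{s.basic} collects the properties of hyperbolic times that we need. Theorems \ref{t.one} and~\ref{t.two} are proved in Sections \ref{s.one} and~\ref{s.two}. Sections \ref{s.sharp} and~\ref{s.converse}, which can be read independently of the others, contain the constructions for Theorems \ref{t.sharp} and~\ref{t.converse}.

\section{Basic properties of hyperbolic times}\label{s.basic}

Fix $(\sigma,\delta)$, and assume in this section that $h$ is finite almost everywhere. Two facts follow directly from \eqref{e.ht}:
\begin{equation}\label{e.coh}
f^j(H_n)\subset H_{n-j}\quad(0\le j<n),
\qquad H_n\cap f^{-n}(H_k)\subset H_{n+k}.
\end{equation}
Preimages under $f$ of Lebesgue null sets are null. Hence the set $M_\infty$ of points with infinitely many hyperbolic times has full measure, and $f(M_\infty)\subset M_\infty$. On $M_\infty$ define
\[
F(x)=f^{h(x)}(x),\qquad h_k=\sum_{i=0}^{k-1}h\circ F^i\quad(k\ge0).
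\]
By \eqref{e.coh}, the hyperbolic times for $x$ are exactly $h_1(x)<h_2(x)<\cdots$.

We quote the following from \cite[Lemma 5.2 and Corollary 5.3]{ABV}; see also \cite[Lemma 2.1]{AA}.

\begin{Lemma}\label{l.preball}
There are $\delta_1>0$ and $C_1\ge1$ such that each $x\in H_n$ has a neighborhood $V_n(x)$ which $f^n$ maps diffeomorphically onto the ball $B(f^nx,\delta_1)$, and for $y,z\in V_n(x)$ and $0\le k<n$,
\[
\dist(f^{n-k}y,f^{n-k}z)\le\sigma^{k/2}\dist(f^ny,f^nz),
\qquad
\frac{|\det Df^n(y)|}{|\det Df^n(z)|}\le C_1 .
\]
\end{Lemma}

Put $\rho=\delta_1/4$, $v=\inf_{z\in M}m(B(z,\rho))>0$, $C_2=C_1/v$ and $H_0=M$. The next bound is \cite[Proposition 3.1]{AA}.

\begin{Lemma}\label{l.density}
For every $n\ge0$ we have $f^n_*(m|H_n)\le C_2\,m$.
\end{Lemma}

\begin{proof}
Let $n\ge1$. The density at $z$ is the sum of $|\det Df^n(x)|^{-1}$ over $x\in H_n\cap f^{-n}(z)$. The corresponding sets $V_n(x)$ are disjoint, being images of $B(z,\delta_1)$ under distinct inverse branches, and $|\det Df^n(x)|^{-1}\le C_2\,m(V_n(x))$.
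\end{proof}

We also need a version of \cite[Lemma 5.6]{ABV} with no assumption on frequency or recurrence.

\begin{Lemma}\label{l.ball}
If $f(A)\subset A\subset M_\infty$ and $m(A)>0$, then $A$ contains a ball of radius $\rho$ up to a null set.
\end{Lemma}

\begin{proof}
Given $\varepsilon>0$, take an open set $O\supset A$ with $m(O\setminus A)\le\varepsilon m(A)$. For $x\in A$, the diameter of $f(V_n(x))$ tends to zero along the hyperbolic times. So does that of the connected set $V_n(x)$, because $f$ is a local diffeomorphism at $x$. Choose a hyperbolic time $n(x)$ such that $V(x)=V_{n(x)}(x)\subset O$, and let $W(x)\subset V(x)$ be the part mapped onto $B(f^{n(x)}x,\rho)$. For $n=1,2,\dots$ in turn, select a maximal family of sets $W(x)$ with $n(x)=n$ that are disjoint from each other and from those already selected. This gives a countable disjoint family $(W(x_i))$.

For each $y\in A$, the set $W(y)$ meets some $W(x_i)$ with $n=n(x_i)\le n(y)$. As $f^n(W(y))$ has diameter at most $2\rho$, it lies in the closed ball of radius $3\rho$ about $f^nx_i$. The preimage of this ball in $V(x_i)$ is compact, so $W(y)\cap V(x_i)$ is open and closed in the connected set $W(y)$. Thus $y\in V(x_i)$. It follows that
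\[
\sum_i m(W(x_i)\setminus A)\le\varepsilon m(A)\le\varepsilon\sum_im(V(x_i))\le\varepsilon C_2\sum_im(W(x_i)).
\]
Hence the complement of $A$ has relative measure at most $\varepsilon C_2$ in some $W(x_i)$. By bounded distortion and $f(A)\subset A$, it has relative measure at most $\varepsilon C_1C_2$ in some ball of radius $\rho$. Let $\varepsilon\to0$ and take an accumulation point of the centers.
\end{proof}

Call a set $X$ \emph{invariant} if $f^{-1}(X)=X$ mod $0$. Applying the lemma to $M_\infty\cap\bigcap_{j\ge0}f^{-j}(X)$, we see that an invariant set has measure either zero or at least $v$. This gives:

\begin{Corollary}\label{c.atoms}
There is a partition mod $0$ of $M$ into invariant sets $X_1,\dots,X_s$, with $m(X_i)\ge v$, on each of which every measurable $f$-invariant function is constant Lebesgue almost everywhere.
\end{Corollary}

\section{Integrability implies positive frequency}\label{s.one}

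Here we prove Theorem~\ref{t.one}. Assume $h\in L^1(m)$, let $X$ be one of the sets in Corollary~\ref{c.atoms}, and put $K=C_2/v$.

\begin{Proposition}\label{p.nu}
There is an $F$-invariant measure $\nu\le K\,(m|X)$ with $\int h\,d\nu=1$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{l.density}, the measures
\[
\nu_n=\frac1{n\,m(X)}\sum_{j=0}^{n-1}f^j_*(m|X\cap H_j)
\]
satisfy $\nu_n\le K\,(m|X)$. Along a subsequence their densities converge in the weak$^*$ topology of $L^\infty(m)$ to the density of a measure $\nu\le K\,(m|X)$. For measurable $\psi$, bounded or non-negative,
\begin{equation}\label{e.sum}
\int\psi\,d\nu_n=\frac1{n\,m(X)}\int_X\ \sum_{k\ge0:\ h_k(x)<n}\psi(F^kx)\,dm(x).
\end{equation}
The sum for $\psi\circ F-\psi$ telescopes, so $|\int(\psi\circ F-\psi)\,d\nu_n|\le2\sup|\psi|/n$. Hence $\nu$ is $F$-invariant.

For $\psi=h$ the sum in \eqref{e.sum} is at least $n$, and it is less than $n$ once its last term is removed. Therefore, for every $L\ge1$,
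\[
1-K\int_{\{h>L\}}h\,dm\le\int\min\{h,L\}\,d\nu_n\le1+\frac Ln .
\]
Let $n\to\infty$ along the subsequence, and then $L\to\infty$.
\end{proof}

Let $\theta=\nu(M)$, which is positive because $\int h\,d\nu=1$. If $x\in M_\infty$ and $n>h(x)$, then by \eqref{e.coh} the conditions $x\in H_n$ and $f(x)\in H_{n-1}$ are both equivalent to $F(x)\in H_{n-h(x)}$. So the lower and upper frequencies are $f$-invariant functions, and they are constant almost everywhere on $X$.

By Birkhoff's theorem for $(F,\nu)$, the sequence $h_k/k$ converges $\nu$-almost everywhere to a function $\bar h$ with $\int\bar h\,d\nu=1$. At a point of convergence, the frequency of hyperbolic times exists and equals $1/\bar h$. Since $\nu\ll m|X$, the two constants above coincide and $\bar h$ is constant $\nu$-almost everywhere, necessarily equal to $1/\theta$. This proves item (1) of Theorem~\ref{t.one}.

Next, consider the usual projection of $\nu$,
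\begin{equation}\label{e.mu}
\mu=\sum_{j\ge0}f^j_*(\nu|\{h>j\}),\qquad\text{so that}\quad
\int\psi\,d\mu=\int\sum_{j=0}^{h(x)-1}\psi(f^jx)\,d\nu(x).
\end{equation}
It is an $f$-invariant probability with $\mu\ll m|X$, and it is ergodic by Corollary~\ref{c.atoms}. Let $\psi$ be a $\mu$-integrable Borel function which is finite outside $\cs$. The points of $X\cap M_\infty$ whose Birkhoff averages tend to $\int\psi\,d\mu$ form an invariant set of full $\mu$-measure, hence of positive Lebesgue measure. Consequently
\begin{equation}\label{e.birk}
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\psi(f^jx)=\int\psi\,d\mu
\quad\text{for $m$-almost every $x\in X$}.
\end{equation}
Taking a countable dense set of continuous functions gives item (2), and Theorem~\ref{t.one} is proved.

\begin{Remark}
The frequency is bounded below explicitly. Indeed $1=\int h\,d\nu\le L\theta+K\int_{\{h>L\}}h\,dm$, so $\theta\ge1/(2L)$ whenever $\int_{\{h>L\}}h\,dm\le1/(2K)$.
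\end{Remark}

\section{Square integrability implies slow recurrence}\label{s.two}

We now prove Theorem~\ref{t.two}, keeping the notation $X,\nu,\mu$. Suppose first that $\cs\ne\emptyset$. For $0\le j<h(x)$, condition \eqref{e.ht} gives $\dist(f^jx,\cs)\ge\min\{\delta,1\}\sigma^{bh(x)}$, so $|\log\dist(f^jx,\cs)|\le Ch(x)$ for a constant $C$. By \eqref{e.mu},
\[
\int|\log\dist(x,\cs)|\,d\mu\le C\int h^2\,d\nu\le CK\int h^2\,dm<\infty .
\]
Thus $\int-\log\dist_{\hat\delta}(x,\cs)\,d\mu\to0$ as $\hat\delta\to0$. As there are finitely many sets $X$, slow recurrence follows from \eqref{e.birk}.

The function $\log\|Df^{-1}\|$ is $\mu$-integrable by (s$_1$), or because it is bounded if $\cs=\emptyset$. By \eqref{e.mu} and \eqref{e.ht}, its integral is at most $\log\sigma\int h\,d\nu=\log\sigma$. Another application of \eqref{e.birk} completes the proof.

\section{Examples showing that the exponents are sharp}\label{s.sharp}

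In this section we prove Theorem~\ref{t.sharp}. We modify $T(x)=10x$ on $S^1=\RR/\ZZ$ inside intervals $I_n$ accumulating at $0$. A definite proportion of $I_n$ will be sent to $I_{n+1}$ along exponentially many itineraries. These orbits expand at an exponential rate, but they come back near $0$ too soon to have hyperbolic times. The use of many small oscillations to create entropy goes back to Misiurewicz \cite{Mi}; see also Burguet \cite{Bu}. The way we realize a Markov chain by splitting measures is modeled on \cite{AN}.

\subsubsection*{Construction of the maps}
For a word $w$ in the digits $0,\dots,9$, let $[w]$ be the interval of points whose decimal expansion starts with $w$, and let $m_w$ be normalized Lebesgue measure on $[w]$. Exponents in words denote repetition. We disregard the countably many orbits that hit an endpoint of such an interval.

The construction depends on a sequence of positive numbers $(\alpha_n)_{n\ge1}$ satisfying $\frac14\le\alpha_{n+1}/\alpha_n\le1$. Constants $C,c>0$ may depend on this sequence. For $n\ge1$ put
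\[
r_n=4^n,\qquad q_n=\frac{\alpha_{n+1}}{4\alpha_n}\in\Big[\frac1{16},\frac14\Big],\qquad p_n=\frac{20}7q_n\le\frac57,
\]
and let $I_n=[w_n]$, where $w_n$ is the word $0^{r_n}1^{r_n-1}3$. Then $|I_n|=10^{-2r_n}$ and $I_n\subset(10^{-r_n-1},10^{-r_n})$. Write $I=\bigcup_nI_n$.

Fix a smooth $\chi\colon[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Let $\psi$ be equal to $\chi\circ T$ on $[8]$, to $1$ on $[9]\cup[0]$, to $1-\chi\circ T$ on $[1]$, and to $0$ elsewhere. Let $\psi_n$ be equal to $\chi\circ T^{2r_n}$ on $[0^{r_n}1^{r_n-1}2]$, to $1$ on $I_n$, to $1-\chi\circ T^{2r_n}$ on $[0^{r_n}1^{r_n-1}4]$, and to $0$ elsewhere. These are smooth functions on $S^1$. Their two flanks are complementary, so
\begin{equation}\label{e.flanks}
\psi\,m=\tfrac1{10}(m_9+m_0+\kappa),\qquad\psi_n\,m=|I_n|(m_{w_n}+\kappa_n),
\end{equation}
where $\kappa,\kappa_n$ are probabilities carried by the flanks, with $T_*\kappa=m$ and $T^{2r_n}_*\kappa_n=m$.

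Let $K_n$ be the union of the intervals $[w]$ with $w\in\{4,5\}^{40r_n}$. Define
\[
\Xi_n=5^{40r_n}10^{8r_n},\qquad
\xi_n=\Xi_n\,(\psi_{n+1}\circ T^{40r_n})\,\mathbf 1_{K_n},\qquad
u_n=1-p_n+p_n\psi+q_n\xi_n .
\]
The function $\xi_n$ is smooth, because $\psi_{n+1}$ vanishes near $0$. Since $|I_{n+1}|=10^{-8r_n}$,
\begin{equation}\label{e.xi}
T^{40r_n}_*(\xi_n\,m)=m_{w_{n+1}}+\kappa_{n+1}.
\end{equation}
Hence $\int u_n\,dm=1-\frac7{10}p_n+2q_n=1$. Moreover $u_n=1$ near $0$, $u_n\le1$ outside $K_n$, and $2/7\le u_n\le\Xi_n$ everywhere.

Let $\gamma_n$ be the diffeomorphism of $[0,1]$ whose inverse is $z\mapsto\int_0^zu_n\,dm$. It is the identity near both endpoints. Let $A_n\colon I_n\to[0,1]$ be the increasing affine bijection, and define
\[
f=T\circ A_n^{-1}\circ\gamma_n\circ A_n\ \text{ on }I_n,\qquad f=T\ \text{ outside }I .
\]
This is a covering map of $S^1$ and a $C^\infty$ local diffeomorphism outside $\cs=\{0\}$. By the form of the words $w_k$, the intervals $T^j(I_n)$ with $0<j<2r_n$ do not meet $I$. So on $I_n$ we have $f^{2r_n}=\gamma_n\circ A_n$, and
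\begin{equation}\label{e.trap}
f^{2r_n}_*m_{w_n}=u_n\,m,\qquad f'=\frac{10}{u_n\circ f^{2r_n}}\ \text{ on }I_n .
\end{equation}

\subsubsection*{Non-degeneracy}
By \eqref{e.trap} we have $10^{-48r_n}\le f'\le35$ on $I_n$; in particular $f$ is Lipschitz. Also $|u_n'|\le C10^{96r_n}$, whence $|(\log f')'|\le C10^{98r_n}$ on $I_n$. Since $\dist(x,0)<10^{-r_n}$ on $I_n$, conditions (s$_1$)--(s$_3$) hold with $\beta=100$. On the other hand $\max u_n\ge\Xi_n/16\ge10^{28r_n}/16$, so (s$_1$) forces $\beta\ge28$. Thus every admissible $b$ satisfies
\begin{equation}\label{e.b}
b<1/100 .
\end{equation}

\subsubsection*{A Markov chain}
Let
\[
R(x)=1+\inf\{j\ge0:f^jx\in[7]\},\qquad G(x)=f^{R(x)}(x).
\]
We describe the orbit up to time $R$ by a Markov chain whose states are the measures $m$, $m_0,\dots,m_9$ and $m_{w_n}$, $n\ge1$. The chain starts at $m$ and stops at $m_7$. Each step has a duration, and the rules are as follows.
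\begin{enumerate}
\item[(a)] From $m$, go to each $m_d$ with probability $1/10$ and duration $0$.
\item[(b)] From $m_d$ with $d\ne0,7$, go to $m$ with duration $1$.
\item[(c)] From $m_0$, choose the word $0^j1^id$ with probability $10^{-i-j}$. Here $j\ge1$, $i\ge0$, $d\ne1$, and $d\ne0$ if $i=0$. If the word ends with some $w_n$, go to $m_{w_n}$ with duration $j-r_n$. Otherwise go to $m_d$ with duration $i+j$.
\item[(d)] From $m_{w_n}$, follow one of the columns of this table:
\[
\begin{array}{l|cccccc}
\text{probability}&1-p_n&p_n/10&p_n/10&p_n/10&q_n&q_n\\ \hline
\text{next state}&m&m_9&m_0&m&m_{w_{n+1}}&m\\
\text{duration}&2r_n&2r_n&2r_n&2r_n+1&42r_n&50r_n
\end{array}
\]
\end{enumerate}
A \emph{tour} is the part of a path between two consecutive visits to $\{m_0,\dots,m_9\}$. Tours are almost surely finite because $q_n\le1/4$, and from any starting state a tour ends at $m_7$ with probability at least $1/10$. Hence
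\begin{equation}\label{e.tours}
\PP(\text{there are more than $i$ tours})\le(9/10)^i .
\end{equation}
Let $\Omega$ be the countable set of paths from $m$ to $m_7$. It has total probability one.

\begin{Lemma}\label{l.split}
There is a decomposition $m=\sum_{\omega\in\Omega}m^\omega$ with $G_*m^\omega=\PP(\omega)\,m$ such that, for $m^\omega$-almost every $x$, the total duration of $\omega$ is $R(x)-1$, and the visits of $x$ to $I_n$ before time $R(x)$ occur exactly at the times when $\omega$ reaches $m_{w_n}$.
\end{Lemma}

\begin{proof}
Any decomposition $f^t_*\lambda=\sum_i\lambda_i'$ into non-negative measures lifts to a decomposition $\lambda=\sum_i\lambda_i$ with $f^t_*\lambda_i=\lambda_i'$: take $\lambda_i=(g_i\circ f^t)\lambda$, where $g_i$ is the density of $\lambda_i'$ with respect to $f^t_*\lambda$.

Each state $\lambda\ne m_7$ is a sum of measures, one for each step leaving it, such that a step with probability $\pi$, duration $t$ and target $\lambda'$ corresponds to a summand which $f^t$ sends to $\pi\lambda'$. For (a)--(c) this comes from a partition into intervals $[w]$. For (d) it comes from lifting the decompositions given by \eqref{e.trap}, \eqref{e.flanks} and \eqref{e.xi}. In all cases the digits show that, at the times $0,\dots,t-1$, the orbits concerned avoid $[7]$ and also avoid $I$, except at time $0$ in (d). In particular $f=T$ wherever we have used it.

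Lifting these decompositions successively along a path $\omega$ of duration $t$, we obtain $m^\omega$ with $f^t_*m^\omega=\PP(\omega)m_7$ and with the stated itinerary. The sum of the $m^\omega$ is at most $m$ and has mass one, so it equals $m$. Finally, $f_*m_7=m$.
\end{proof}

Choose $x$ according to $m$. Given $x$, choose paths $\omega_0,\omega_1,\dots$ independently, taking $\omega_i=\omega$ with probability $(dm^\omega/dm)(G^ix)$. Since $G_*m^\omega=\PP(\omega)m$, we have
\[
\int\prod_{i=0}^{k}\frac{dm^{\omega_i}}{dm}\circ G^i\,dm=\prod_{i=0}^{k}\PP(\omega_i).
\]
So the $\omega_i$ are independent copies of the chain, and $\omega_i$ describes the orbit of $G^ix$ as in Lemma~\ref{l.split}. We write $\PP$ and $\EE$ for probability and expectation on this enlarged space. In particular the variables $R_i=R\circ G^i$ are independent and identically distributed. Put $t_k=R_0+\dots+R_{k-1}$.

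\begin{Lemma}\label{l.R}
The following estimates hold.
\begin{enumerate}
\item The chain passes through $m_{w_n}$ with probability at least $c\,\alpha_n/r_n$.
\item $\EE\min\{R,r_n\}\le C(\alpha_1+\dots+\alpha_n)$.
\item If $p\ge1$ and $\sum_n\alpha_nr_n^{p-1}<\infty$, then $\EE R^p<\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $a_n$ be the probability of the event $E_n$ that a tour from $m_0$ passes through $m_{w_n}$, which it can do only once. Step (c) leads to $m_{w_n}$ with a probability $c_n\in(0,10^{2-2r_n}]$. We have $a_1=c_1$ and $a_{n+1}=q_na_n+c_{n+1}$, so
\[
a_n=\frac{\alpha_n}{r_n}\sum_{i=1}^n\frac{c_ir_i}{\alpha_i}.
\]
The last sum is bounded, as $\alpha_i\ge4^{1-i}\alpha_1$. Hence $c\,\alpha_n/r_n\le a_n\le C\alpha_n/r_n$, which gives (1).

The duration $D$ of a tour from $m_0$ satisfies $1\le D\le D_0+50\sum_jr_j\mathbf 1_{E_j}$, where $D_0$, the duration of step (c), has an exponential tail. Since $(\alpha_j)$ is non-increasing,
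\[
\EE\min\{D,r_n\}\le C+C\sum_j\alpha_j\min\{1,4^{n-j}\}\le C(\alpha_1+\dots+\alpha_n).
\]
The sum $\sum_jr_j\mathbf 1_{E_j}$ is at most twice its largest term, so $\EE D^p\le C+C\sum_j\alpha_jr_j^{p-1}$. All other tours have duration $1$. By \eqref{e.tours} and Minkowski's inequality,
\[
\EE\min\{R,r_n\}\le1+10\,\EE\min\{D,r_n\},\qquad
\|R\|_p\le1+\|D\|_p\sum_{i\ge0}(9/10)^{i/p}.
\]
This proves (2) and (3).
\end{proof}

\subsubsection*{Existence of hyperbolic times}
Let $\sigma=2^{-1/3}$ and $\delta=10^{-\ell}$, where the integer $\ell\ge2$ will be chosen later. Fix an integer $\Lambda\ge1$ with $\sigma^{b\Lambda}\le1/10$, and put
\[
s_i=\Lambda R_i\,\mathbf 1_{\{R_i\ge\ell\}}.
\]
Call an integer $k\ge0$ \emph{free} if $s_i<k-i$ for all $0\le i<k$.

\begin{Lemma}\label{l.free}
If $k\ge1$ is free, then $t_k$ is a $(\sigma,\delta)$-hyperbolic time for $x$.
\end{Lemma}

\begin{proof}
Suppose that $j<t_k$ and $f'(f^jx)<10$. By \eqref{e.trap}, $f^jx\in I_n$ and $f^{j+2r_n}x\in K_n$ for some $n$. So the orbit avoids $I\cup[7]$ at the times $j+1,\dots,j+42r_n-1$. As $f^{t_k-1}x\in[7]$, the blocks $[j,j+42r_n)$ obtained in this way are disjoint and contained in $[0,t_k)$. The derivative along a whole block is at least
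\[
10^{42r_n}/\Xi_n=2^{40r_n}10^{-6r_n}\ge2^{20r_n}\ge\sigma^{-42r_n}.
\]
Every terminal segment of $[0,t_k)$ is made of whole blocks and of single times at which $f'\ge10$. This gives the first condition in \eqref{e.ht}.

For $a\ge1$ an integer, $f$ maps the $10^{-a}$-neighborhood of $0$ into the $10^{1-a}$-neighborhood. So if $\dist(y,0)<10^{-a}$, then $y,\dots,f^{a-1}y\notin[7]$. Consequently
\[
\dist(f^jx,0)\ge10^{-R_i}\qquad\text{for }t_i\le j<t_{i+1}.
\]
Let $i<k$. If $R_i<\ell$, this gives $\dist_\delta(f^jx,\cs)=1$. If $R_i\ge\ell$, then $t_k-j\ge k-i>\Lambda R_i$, so $10^{-R_i}\ge\sigma^{b(t_k-j)}$. In both cases the second condition in \eqref{e.ht} holds.
\end{proof}

\begin{Lemma}\label{l.h}
For every $n\ge1$, $\displaystyle\int\min\{h,r_n\}\,dm\le\exp\big(C(\alpha_1+\dots+\alpha_n)\big)$.
\end{Lemma}

\begin{proof}
We use a standard renewal argument. Write $N=r_n$ and $a=\EE\min\{R,N\}$, and let $J\le\infty$ be the first positive free integer. The probability that $k$ is free is $\pi_k=\prod_{j=1}^k\PP(s_0<j)$, which is non-increasing in $k$. Since $\PP(s_0\ge1)\le\PP(R\ge2)=9/10$, and $(1-z)^{-1}\le e^{10z}$ on $[0,9/10]$,
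\[
\pi_N^{-1}\le\exp\Big(10\sum_{j=1}^N\PP(s_0\ge j)\Big)\le e^{10\Lambda a}.
\]
If $k$ is free, then $k'>k$ is free exactly when $s_i<k'-i$ for $k\le i<k'$. Decomposing according to the last free integer in $[0,N]$, we get
\[
1=\sum_{j=0}^N\pi_{N-j}\,\PP(J>j)\ge\pi_N\sum_{j=0}^N\PP(J>j).
\]
By Lemma~\ref{l.free}, $\min\{h,N\}\le\sum_{j<N}\mathbf 1_{\{J>j\}}\min\{R_j,N\}$. The event $\{J>j\}$ is independent of $R_j$, so $\EE\min\{h,N\}\le a/\pi_N\le ae^{10\Lambda a}$. Now apply Lemma~\ref{l.R}(2).
\end{proof}

\subsubsection*{Vanishing frequency}

\begin{Lemma}\label{l.zero}
If $\sum\alpha_n=\infty$, then $f$ has no absolutely continuous invariant probability, and for every $(\hat\sigma,\hat\delta)$ the frequency of $(\hat\sigma,\hat\delta)$-hyperbolic times is zero almost everywhere.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l.R}(1), $\PP(R\ge4^n)\ge c\,\alpha_n4^{-n}$. So $\EE R=\infty$, and $t_k/k\to\infty$ almost surely. Thus almost every orbit visits $[7]$, but with frequency zero. An absolutely continuous invariant probability would give measure zero to $[7]$ by Birkhoff's theorem, and full measure to $\bigcup_jf^{-j}[7]$. This is impossible.

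Choose $n_0$ with $10^{-r_{n_0}}\le\hat\delta$. Consider a step of type (d) from $m_{w_n}$, with $n\ge n_0$, which starts at time $t$ and has duration $\tau\le50r_n$. Suppose that $t+k$ is a $(\hat\sigma,\hat\delta)$-hyperbolic time with $2\le k\le\tau$. As $f'(f^{t+k-1}x)=10$, we have $\hat\sigma\ge1/10$. Then \eqref{e.b} gives the contradiction
\[
10^{-r_n}>\dist_{\hat\delta}(f^tx,\cs)\ge\hat\sigma^{bk}\ge10^{-r_n/2}.
\]
So such a step contributes at most one hyperbolic time. The number of hyperbolic times in $(t_i,t_{i+1}]$ is therefore at most $1+Q(\omega_i)$, where $Q(\omega)$ is the duration of $\omega$ when each of these steps is counted as $1$. In the notation of the proof of Lemma~\ref{l.R},
\[
\EE Q\le10\Big(1+\EE D_0+50\sum_{n<n_0}r_n+\sum_na_n\Big)<\infty .
\]
By the law of large numbers, almost surely there are $O(k)$ hyperbolic times up to $t_{k+1}$. Since $t_k/k\to\infty$, their frequency is zero.
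\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}(1)]
Choose integers $n_1\ge2$ and $n_{k+1}\ge2n_k$ such that $\phi(t)\le e^{-k^2}t$ for $t\ge r_{n_k}$. Take $\ell=2$ and
\[
\alpha_n=\sum_{k\ge1}\frac1{n_k}\Big(1-\frac1{n_k}\Big)^{n-1}.
\]
Then $1/2\le\alpha_{n+1}/\alpha_n\le1$. Each summand has sum $1$ over $n$, so $\sum\alpha_n=\infty$ and Lemma~\ref{l.zero} applies. Also $\alpha_1+\dots+\alpha_{n_k}\le k+\sum_{j>k}n_k/n_j\le k+1$, so Lemma~\ref{l.h} gives
\[
\int\min\{h,r_{n_k}\}\,dm\le e^{C(k+1)} .
\]
Since $r_{n_k}\ge4^{2^k}$, it follows that $h$ is finite almost everywhere. Splitting according to the value of $k$ for which $r_{n_k}\le h<r_{n_{k+1}}$, we obtain
\[
\int\phi(h)\,dm\le\max_{t<r_{n_1}}\phi(t)+\sum_{k\ge1}e^{-k^2}e^{C(k+2)}<\infty.\qedhere
\]
\end{proof}

\subsubsection*{Failure of slow recurrence}
We use the following classical fact \cite[Chapter 3, Theorem 3.1]{Gu}. If a random walk has independent, identically distributed increments with positive mean, and their negative part belongs to $L^p$ for some $p\ge1$, then the first time at which the walk is positive belongs to $L^p$.

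\begin{proof}[Proof of Theorem~\ref{t.sharp}(2)]
Take $\alpha_n=4^{-n}$. By Lemma~\ref{l.R}(3), $R\in L^p$ for all $p<2$. Choose $\ell$ so large that $\EE s_0<1$, and let $J'$ be the first $k\ge1$ with $\sum_{i<k}(1-s_i)>0$. Then $J'\in L^p$ for all $p<2$. By minimality, $\sum_{j=i}^{J'-1}(1-s_j)>0$ for each $i<J'$, so $J'$ is free. As $R_i\le\ell+s_i$, Lemma~\ref{l.free} gives $h\le t_{J'}\le(\ell+1)J'$. Hence $h\in L^p(m)$ for all $p<2$.

Fix $\hat\delta>0$. If $y\in I_n$, then $\dist(f^jy,0)<10^{j-r_n}$ for $0\le j<r_n$. Since $\log10>2$, there is $n_0$ such that
\[
\sum_{j=0}^{r_n-1}-\log\dist_{\hat\delta}(f^jy,\cs)\ge r_n^2\qquad(y\in I_n,\ n\ge n_0).
\]
Let $W(\omega)$ be the largest $r_n^2$ with $n\ge n_0$ such that $\omega$ passes through $m_{w_n}$, or $0$ if there is none. By Lemma~\ref{l.R}(1), $\PP(W\ge16^n)\ge c\,16^{-n}$ for $n\ge n_0$, so $\EE W=\infty$. For $t_k\le n<t_{k+1}$,
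\[
\frac1n\sum_{j=0}^{n-1}-\log\dist_{\hat\delta}(f^jx,\cs)\ge\frac1{t_{k+1}}\sum_{i<k}W(\omega_i).
\]
As $\EE R<\infty$, the right-hand side tends to infinity almost surely.
\end{proof}

\begin{Remark}
Both exponents are sharp in every dimension. Indeed, $f'\le35$, so the map $(x,y)\mapsto(f(x),35y)$ of $S^1\times\mathbb T^{d-1}$, with exceptional set $\{0\}\times\mathbb T^{d-1}$, has the same hyperbolic times and the same distances to the exceptional set as $f$.
\end{Remark}

\section{A local diffeomorphism with non-integrable first hyperbolic time}\label{s.converse}

Finally we prove Theorem~\ref{t.converse}. The map will have a trapping annulus on which it is non-uniformly expanding, and outside it a neutral circle from which orbits escape very slowly. Expansion on the annulus is produced by a sawtooth shear and detected by averaging over preimages. Andersson \cite{An} uses these two ideas for volume preserving maps; here we adapt them to a dissipative one.

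\subsubsection*{Construction of the map}
Let $M=(\RR/\ZZ)\times(\RR/10\ZZ)$ with the Euclidean metric, let $U=\{|y|\le1\}$, and put $N=64^2$. Choose a smooth $1$-periodic function $\varphi$ with
\[
|\varphi|\le1,\qquad0\le1+\varphi'\le2N,\qquad\varphi'=-1\ \text{ outside }(0,1/N)+\ZZ .
\]
Choose a smooth $a\colon\RR/10\ZZ\to[0,1]$, equal to $1$ on $[-2,2]$ and to $0$ outside $(-3,3)$. Write $t=Nx+y$ mod $1$, and let $\Psi$ be the time-one map of the vector field $a(y)\varphi(t)\,(1/N,-1)$. The function $t$ is constant along its flow. The diffeomorphism $\Psi$ preserves $\{|y|\le3\}$ and is the identity elsewhere, and on $U$
\[
\Psi(x,y)=\big(x+\varphi(t)/N,\ y-\varphi(t)\big).
\]

Let $\vartheta\colon\RR\to\RR$ be smooth and non-decreasing, vanishing exactly on $(-\infty,0]$, with
\begin{equation}\label{e.flat}
\vartheta(10\varepsilon_n)\le5\varepsilon_n/n\quad\text{for all }n\ge1.
\end{equation}
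To obtain it, add up sufficiently small positive multiples of smooth non-decreasing functions vanishing exactly on $(-\infty,1/k]$, $k\ge1$. Each of these is involved in only finitely many of the conditions \eqref{e.flat}. Take an odd $C^\infty$ diffeomorphism $g$ of $\RR/10\ZZ$ such that $g(y)=y/3$ on $[-3,3]$, $0<g(y)<y$ on $(0,5)$, and $g(5\pm s)=5\pm(s+\vartheta(s))$ for small $s\ge0$. Define
\[
f=E\circ\Psi,\qquad E(x,y)=(N^2x,g(y)).
\]
This is a $C^\infty$ local diffeomorphism which maps $\{|y|\le3\}$ into $U$. Every point outside the circle $\{y=5\}$ eventually enters $U$ and stays there.

\subsubsection*{Positive frequency of hyperbolic times}
On $U$ we have $\det Df=N^2/3$ and
\[
Df^{-1}=\begin{pmatrix}(1-\varphi'(t))/N^2&-3\varphi'(t)/N\\ \varphi'(t)/N&3(1+\varphi'(t))\end{pmatrix}.
\]
Bounding the norm by the sum of the absolute values of the entries, we get $\|Df^{-1}\|\le7N$ on $U$, and $\|Df^{-1}\|\le6/N$ when $t\notin(0,1/N)$.

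Each point has $N^2$ preimages under $E$. On them $t$ takes $N$ values spaced $1/N$ apart, each $N$ times. Since $\Psi$ preserves $t$, at most $N$ of the preimages under $f$ have $t\in(0,1/N)$. So for every $z$,
\[
\sum_{w\in U\cap f^{-1}(z)}\frac{\|Df(w)^{-1}\|^{1/2}}{\det Df(w)}
\le\frac3{N^2}\Big(N^2\sqrt{6/N}+N\sqrt{7N}\Big)\le\frac{16}{\sqrt N}=\frac14 .
\]
Let $P_n=\prod_{j<n}\|Df^{-1}\|^{1/2}\circ f^j$. As $f(U)\subset U$, a change of variables gives $\int_UP_{n+1}\,dm\le\frac14\int_UP_n\,dm$. Hence $\sum_n2^nP_n$ is finite almost everywhere on $U$, and
\[
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log\|Df(f^jz)^{-1}\|\le-\log4
\]
for almost every $z\in U$, and therefore for almost every $z\in M$. Let $A>\log 4$ be an upper bound for $-\log\|Df^{-1}\|$. By Pliss's lemma \cite[Lemma 3.1]{ABV}, the lower frequency of $\frac12$-hyperbolic times at these points is at least $(\log3-\log2)/(A-\log2)$. This proves item (1).

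\subsubsection*{The tail of the first hyperbolic time}
Fix $\sigma<1$. Near $\{y=5\}$ we have $f=E$, and $g'(5)=1$. So for large $n$ we have $\|Df^{-1}\|\ge1/g'(y)>\sigma$ on the band $\{|y-5|\le10\varepsilon_n\}$. By \eqref{e.flat}, an orbit starting in $\{|y-5|\le5\varepsilon_n\}$ stays in that band for $n$ iterates, so it has no $\sigma$-hyperbolic time up to $n$. These starting points form a set of measure $\varepsilon_n$. This proves item (2) and completes the proof of Theorem~\ref{t.converse}.

\end{document}
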